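\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ii}{\mathrm{i}}

\title{A Correlation Approach to Quantum Time-Space Tradeoff Lower Bounds for Hashing and Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the quantum time-space tradeoff lower bounds of Beame, Holman, and Kornerup for hashing and sorting. Both proofs expand the event that some outputs are correct into characters, and bound the correlation of each character with a bounded function of low degree. They use neither recording queries nor noise operators.

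The simpler proofs give stronger theorems. In every strongly universal family from $n$ bits to $m\le n$ bits, all but a $2^{-n/4}$ fraction of the functions require $\Omega(nm/S)$ queries for every space bound $S$. For sorting $n$ numbers with an arbitrary adaptive output schedule, we raise the lower bound from $\Omega(n^{4/3}\log\log n/(S^{1/3}\log n))$ to $\Omega(n^{3/2}/\sqrt S)$, which is optimal up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

An algorithm with little memory and a long output must return to its input many times. Time-space tradeoffs measure this cost by bounding the number of queries $T$ in terms of the space $S$. The standard method, due to Borodin and Cook~\cite{BC82}, cuts a computation into short segments and shows that each segment is exponentially unlikely to produce many correct outputs.

Klauck, \v{S}palek, and de Wolf~\cite{KSdW07} carried this method over to quantum algorithms. They proved $T=\Omega(n^{3/2}/\sqrt S)$ for sorting, which an algorithm of Klauck~\cite{Kla03} matches up to polylogarithmic factors. Their proof, like the later ones in~\cite{HM23,BK25}, assumes that the ranks reported in each segment are fixed in advance. A \emph{fully general} algorithm may choose its outputs after seeing the answers to its queries. Selective direct product theorems~\cite{BKW26} allow such a choice among independent instances, but, as that paper explains, this does not suffice for sorting.

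Beame, Holman, and Kornerup~\cite{BHK26} recently introduced a noise operator method and used it to prove two main lower bounds for fully general algorithms. The first is that almost every member of a strongly universal hash function family requires $T=\Omega(nm/S)$, strengthening a classical theorem of Mansour, Nisan, and Tiwari~\cite{MNT93}. Its proof applies a hash mixing lemma to truncated noise distributions and discards exceptional functions and exceptional inputs. The second is that sorting requires $T=\Omega(n^{4/3}\log\log n/(S^{1/3}\log n))$. Its proof treats clustered outputs with two recording-query arguments~\cite{Zha19,HM23}, and treats widely spaced outputs with the noise operator and an anti-concentration bound for Poisson multinomial distributions. To our knowledge these are the only previous proofs of the two theorems.

We prove both theorems in stronger form, bypassing the noise operator method. We use only two facts about quantum computation: outcome probabilities have low degree, and an $S$-qubit state can be guessed at a cost of $2^{-S}$. For hashing, what remains is one second moment calculation. For sorting, we fix the first $n/1000$ inputs and ask only for their ranks. These ranks reveal how many other inputs lie between the fixed values. A character of these counts is a product of independent phases, whose correlation with a low-degree function is bounded by the maximum modulus principle. H\"older's inequality then accounts for the algorithm's choice of outputs, whether they are clustered or not.

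Several ingredients are old. The degree bound is from~\cite{BBC+01}, and its use with extremal properties of polynomials to prove tradeoffs is from~\cite{KSdW07}; see also the XOR lemmas of Sherstov~\cite{She12}. Passing from parities to joint predictions is the idea of Vazirani's XOR lemma~\cite{Vaz86}, used for direct products in~\cite{VW08}. Second moments of hash functions appear in~\cite{MNT93,BHK26}, and counts in the gaps between sorted outputs appear in~\cite{BC82,BHK26}. Our correlation bound is an inequality of Bernstein--Walsh type. It can also be derived from Baran's formula for the extremal function of a simplex~\cite{Bar88}, but we prove it directly.

\paragraph{Road-map}
Section~\ref{sec:prelim} gives the model and the standard reduction to algorithms with few queries. Section~\ref{sec:corr} proves the correlation bound. Section~\ref{sec:hash}, which needs only Section~\ref{sec:prelim}, treats hashing. Section~\ref{sec:sort} treats sorting.

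\section{Preliminaries}\label{sec:prelim}

Inputs are uniformly random, and success probabilities include the choice of input. Our lower bounds therefore also hold for algorithms with a worst-case success guarantee. We write $\ii=\sqrt{-1}$.

\subsection{Quantum query circuits}

A query to $x\in[m]^n$ acts by $|i,p,w\rangle\mapsto e^{2\pi\ii px_i/m}|i,p,w\rangle$. Bit strings are the case of an alphabet of size two. Between queries, a circuit may apply any input-independent operations, including measurements. A complex function of $x$ has \emph{degree at most $D$} if it is a sum of functions that each depend on at most $D$ coordinates.

\begin{proposition}[\cite{BBC+01}]\label{prop:degree}
The probability of any fixed outcome of a $t$-query quantum algorithm has degree at most $2t$ as a function of the input.
\end{proposition}

\begin{proof}
Defer all measurements. A query multiplies each amplitude by a function of one coordinate, and every other step takes fixed linear combinations of amplitudes. So the final amplitudes have degree at most $t$, and their squared moduli have degree at most $2t$.
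\end{proof}

\subsection{Space bounded quantum circuits}

We use the fully general model of~\cite{HM23,BHK26}. An algorithm with space $S$ keeps its whole state in $S$ qubits. These include the query index, so $S\ge\log_2 n$. To compute $f=(f_1,\dots,f_M)$ it appends pairs $(j,v)$, meaning $f_j(x)=v$, to a write-only tape that is not counted as space. Measurement outcomes determine which pairs it writes and when. It succeeds if every $j$ appears and every pair is correct.

\begin{definition}
A \emph{$(t,k)$-predictor} for $f$ is a quantum algorithm with at most $t$ queries and unlimited space that outputs $k$ distinct indices $j$ of its choice, each with a guess for $f_j(x)$. It succeeds if all $k$ guesses are correct.
\end{definition}

\begin{proposition}[after \cite{BC82,Aar05,KSdW07}]\label{prop:bc}
Let $1\le k\le M\le n$ and $\ell>0$. Suppose that every $(t,k)$-predictor for $f=(f_1,\dots,f_M)$ succeeds with probability less than $2^{-3\ell}$. Then any algorithm that computes $f$ with probability at least $2^{-\ell}$ makes $T>t$ queries. If it has space $S\le\ell$, then $T>tM/(2k)$.
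\end{proposition}

\begin{proof}
If $T\le t$, then the algorithm itself gives a predictor that violates the hypothesis. For the second claim let $r=\lfloor M/k\rfloor\ge M/(2k)$, and suppose that $T\le rt$. Cut the algorithm into $r$ segments of at most $t$ queries. In a successful run, some segment writes at least $k$ distinct indices and makes no error. As $r\le n\le 2^S\le 2^\ell$, one fixed segment does this with probability at least $2^{-2\ell}$.

On input $x$, that segment starts in a mixed state $\rho_x\preceq\mathbb I$. Starting it in the state $\mathbb I/2^S$ instead reduces the probability of any event by a factor of at most $2^S$. This gives a $(t,k)$-predictor with success probability at least $2^{-3\ell}$, a contradiction.
\end{proof}

\section{Product correlations and quantum query algorithms}\label{sec:corr}

With Proposition~\ref{prop:degree}, the next lemma limits how well a quantum algorithm can predict a product of independent phases. The idea is to reach the product by analytic continuation from probability densities, under which a function bounded by $1$ has mean bounded by $1$.

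\begin{lemma}[Correlation Bound]\label{lem:corr}
Let $P:[m]^N\to\mathbb C$ have degree at most $D$ and satisfy $|P|\le1$. Let $\chi:[m]\to\mathbb C$ satisfy $|\chi|=1$, and let $\sigma=\sqrt{1-|\E\chi|^2}$ be its standard deviation. Then
\[
\Big|\E_z\Big[P(z)\prod_{j=1}^N\chi(z_j)\Big]\Big|
\le\exp\Big(\frac{2D^2}{N}-\frac{N\sigma^2}{8}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $D\le N/2$ and $\sigma>0$, since otherwise the right side is at least $1$. Multiply $\chi$ by a constant phase so that $\mu=\E\chi\ge0$. If $\mu=0$ then the left side vanishes, because each term of $P$ omits some coordinate. So let $0<\mu<1$, and for complex $\zeta$ define
\[
q_\zeta(u)=\frac{\chi(u)-2\zeta+\overline{\chi(u)}\,\zeta^2}{\mu-2\zeta+\mu\zeta^2},
\qquad
F(\zeta)=\E_z\Big[P(z)\prod_{j=1}^Nq_\zeta(z_j)\Big].
\]
Then $\E_u q_\zeta(u)=1$, and the quantity to be bounded is $\mu^N|F(0)|$.

For $|\zeta|=1$, dividing the numerator and denominator by $-2\zeta$ gives
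\[
q_\zeta(u)=\frac{1-\operatorname{Re}(\bar\zeta\chi(u))}{1-\mu\operatorname{Re}\zeta}\ge0.
\]
Thus $q_\zeta$ is a probability density, and $|F|\le1$ on the unit circle.

The roots of $\mu-2\zeta+\mu\zeta^2$ are $\alpha=\mu/(1+\sigma)<1$ and $1/\alpha$. For each term of $P$, the factors $q_\zeta(z_j)$ at the omitted coordinates average to $1$, leaving at most $D$ factors. So the only possible pole of $F$ in the closed unit disc is at $\alpha$, and it has order at most $D$. Hence $F(\zeta)\big(\frac{\zeta-\alpha}{1-\alpha\zeta}\big)^D$ is holomorphic on the closed disc and has modulus at most $1$ on the circle. The maximum modulus principle gives $|F(0)|\le\alpha^{-D}$. Using $\mu\le e^{-\sigma^2/2}$ and $D\le N/2$,
\[
\mu^N|F(0)|\le\mu^{N-D}(1+\sigma)^D\le\exp(D\sigma-N\sigma^2/4).
\]
The lemma follows because $D\sigma\le 2D^2/N+N\sigma^2/8$.
\end{proof}

\section{Universal Hashing}\label{sec:hash}

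\begin{definition}
A family $\mathsf H$ of functions from $\bits^n$ to $\bits^m$ is \emph{strongly universal} if, for all $x\ne x'$ and a random $h\in\mathsf H$, the values $h(x)$ and $h(x')$ are independent and uniform.
\end{definition}

\subsection{Time-space tradeoff for hashing}

\begin{theorem}\label{thm:hash}
Let $\mathsf H$ be strongly universal from $\bits^n$ to $\bits^m$, with $n\ge m\ge128$. All but a $2^{-n/4}$ fraction of $h\in\mathsf H$ have the following property. For every $S$, with $\ell=\min(S,m/32)$, any quantum algorithm with space $S$ that computes $h$ with probability at least $2^{-\ell}$ makes $\Omega(nm/\ell)$ queries, and hence $\Omega(nm/S)$ queries.
\end{theorem}

This contains \cite[Theorem~4.3]{BHK26}, which assumes success probability $2^{-\ell'}$ for $\ell'=\min(S,m/1024)\le\ell$ and excludes a fraction $2^{-9\ell'}\ge2^{-n/4}$ of the family. A remark there leaves open whether an $n^{-O(1)}$ fraction must be excluded at logarithmic space. Theorem~\ref{thm:hash} shows that it need not be.

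\begin{lemma}\label{lem:hash}
Let $M=\lfloor m/8\rfloor$ and $t=\lfloor n/64\rfloor$. For all but a $2^{-n/4}$ fraction of $h\in\mathsf H$, simultaneously for all $k$, every $(t,k)$-predictor for the first $M$ output bits of $h$ succeeds with probability at most $2^{1-k}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hash} using Lemma~\ref{lem:hash}]
Take $k=\lceil3\ell\rceil+2\le M$. Then $2^{1-k}<2^{-3\ell}$, so Proposition~\ref{prop:bc} applies to $(h_1,\dots,h_M)$. If $\ell=S$, it gives $T>tM/(2k)$. If $\ell=m/32$, it gives $T>t$. In each case $T=\Omega(nm/\ell)$.
\end{proof}

\subsection{Parities of hash bits and the proof of Lemma~\ref{lem:hash}}

\begin{proof}
For $B\subseteq[M]$ let $g_B(x)=\prod_{j\in B}(-1)^{h_j(x)}$. Its Fourier coefficients are $\widehat g_B(A)=\E_x[g_B(x)\prod_{i\in A}(-1)^{x_i}]$, and its part of degree at most $2t$ has norm
\[
w_B=\Big(\sum_{|A|\le2t}\widehat g_B(A)^2\Big)^{1/2}.
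\]
For $B\ne\emptyset$ and random $h$, the values $g_B(x)$ are pairwise independent uniform signs, so $\E_h\widehat g_B(A)^2=2^{-n}$. There are at most $(32e)^{n/32}\le2^{n/4}$ sets $A$ in the sum. Hence $\E_hw_B\le2^{-3n/8}$ and $\E_h\sum_{B\ne\emptyset}w_B\le2^{-n/4}$. By Markov's inequality, all but a $2^{-n/4}$ fraction of $h$ satisfy $\sum_{B\ne\emptyset}w_B\le1$. Fix such an $h$.

Suppose that a predictor outputs a set $K$ of $k$ indices and guesses $(b_j)_{j\in K}$. The indicator of success is
\[
\prod_{j\in K}\frac{1+(-1)^{b_j+h_j(x)}}2=2^{-k}\sum_{B\subseteq K}g_B(x)\prod_{j\in B}(-1)^{b_j}.
\]
Let $P_B(x)$ be the expectation, on input $x$, of the variable that equals $\prod_{j\in B}(-1)^{b_j}$ if $B\subseteq K$ and equals $0$ otherwise. Then $|P_B|\le1$, and $P_B$ has degree at most $2t$ by Proposition~\ref{prop:degree}. Cauchy--Schwarz gives $|\E_x[P_Bg_B]|\le w_B$. So the success probability is
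\[
2^{-k}\sum_{B\subseteq[M]}\E_x[P_B(x)g_B(x)]\le2^{-k}\Big(1+\sum_{B\ne\emptyset}w_B\Big)\le2^{1-k}.\qedhere
\]
\end{proof}

\section{Sorting}\label{sec:sort}

The \emph{rank} $r_i(x)$ is the position of $x_i$ in the sorted order of $x$, with ties broken in favor of smaller indices. As in~\cite{BHK26}, to sort $x\in[m]^n$ is to output all the triples $(i,x_i,r_i(x))$, in any order.

\begin{theorem}\label{thm:sort}
Let $n$ be sufficiently large, $m\ge n$, and $\ell=\min(S,n/10^4)$. Any quantum algorithm with space $S$ that sorts a uniformly random input in $[m]^n$ with probability at least $2^{-\ell}$ makes $\Omega(n^{3/2}/\sqrt\ell)$ queries, and hence $\Omega(n^{3/2}/\sqrt S)$ queries.
\end{theorem}

This contains \cite[Theorem~5.1]{BHK26}, which assumes $m\ge n^2$ and success probability $2^{-\ell'}$ for $\ell'=\min(S,cn(\log\log n/\log n)^3)$. Indeed, $\ell'\le\ell$ for large $n$, and
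\[
\frac{n^{3/2}}{\sqrt\ell}\ \ge\ \frac{n^{4/3}}{\ell^{1/3}}\ \ge\ \frac{n^{4/3}\log\log n}{S^{1/3}\log n}.
\]

\paragraph{Proof outline}
We call the first $M=\lfloor n/1000\rfloor$ inputs \emph{markers} and ignore every output except their ranks. The bound for a predictor has three steps.
\begin{description}
\item[A.] Once the marker values are fixed, predicting their ranks predicts how many other inputs lie in the gaps between them.
\item[B.] For one choice of markers, Fourier inversion and Lemma~\ref{lem:corr} bound the probability of predicting these counts by a product of Gaussian integrals.
\item[C.] H\"older's inequality sums this bound over all choices. The sum is small because the markers are sparse, so short gaps are rare.
\end{description}
Together they prove the following.

\begin{lemma}\label{lem:sort}
Let $m\ge n$. Every $(t,2k+1)$-predictor for $(r_1,\dots,r_M)$ succeeds with probability at most $n^{1/4}\,e^{4t^2/n}\,2^{-k}$.
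\end{lemma}

\subsection{Time-space tradeoff for sorting}

\begin{proof}[Proof of Theorem~\ref{thm:sort} using Lemma~\ref{lem:sort}]
Take $t=\lfloor\sqrt{n\ell}/3\rfloor$ and $k=\lceil4\ell\rceil$. For large $n$ we have $2k+1\le M$ and $n\le2^\ell$. Since $e^{4/9}<2^{2/3}$, the bound in Lemma~\ref{lem:sort} is at most $2^{\ell/4+2\ell/3-4\ell}<2^{-3\ell}$. So Proposition~\ref{prop:bc} applies with $2k+1$ in place of $k$. If $\ell=S$, it gives $T>tM/(4k+2)$. If $\ell=n/10^4$, it gives $T>t$. In each case $T=\Omega(n^{3/2}/\sqrt\ell)$.
\end{proof}

\subsection{Counts between markers and the proof of Lemma~\ref{lem:sort}}

\begin{proof}
Write $x=(y,z)$, where $y\in[m]^M$ lists the markers and $z\in[m]^N$ with $N=n-M\ge n/2$. For a tuple $I=(i_0,\dots,i_k)$ of distinct indices in $[M]$, and $a\in[k]$, put
\[
d_a=(y_{i_a}-y_{i_{a-1}})/m.
\]
Call $I$ \emph{admissible} for $y$ if every $d_a\ge0$ and $\sum_ad_a\le1/2$. In that case the \emph{gaps} $G_a=\{u\in[m]:y_{i_{a-1}}\le u<y_{i_a}\}$ are disjoint and have densities $d_a$ in $[m]$. Let $C(z)\in\mathbb Z^k$ list the numbers of entries of $z$ in $G_1,\dots,G_k$.

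\medskip\noindent\textbf{A. From ranks to counts.}
Fix $y$. List the $2k+1$ markers chosen by the predictor in sorted order. Either the first $k+1$ or the last $k+1$ form an admissible tuple. Call it $I$, preferring the first. Every marker satisfies
\[
r_i(x)-r_i(y)=|\{j:z_j<y_i\}|,
\]
and $C_a(z)$ is the difference of these quantities at $i_a$ and $i_{a-1}$. So the guessed ranks determine a guess $c\in\mathbb Z^k$ for $C(z)$, which is correct whenever the predictor succeeds.

Let $P_{I,c}(z)$ be the probability of obtaining $(I,c)$ on input $(y,z)$. By Proposition~\ref{prop:degree} it has degree at most $2t$. For admissible $I$ define
\[
p(y,I)=\E_z\sum_cP_{I,c}(z),\qquad s(y,I)=\E_zP_{I,C(z)}(z),
\]
and set both to $0$ for other $I$. Then $\sum_Ip(y,I)=1$, and the predictor succeeds with probability at most $\E_y\sum_Is(y,I)$.

\medskip\noindent\textbf{B. One choice of markers.}
Fix $y$ and an admissible $I$. For $\theta\in Q=[-\frac12,\frac12]^k$, let $\chi_\theta:[m]\to\mathbb C$ equal $e^{2\pi\ii\theta_a}$ on $G_a$ and $1$ outside the gaps. Then $\prod_j\chi_\theta(z_j)=e^{2\pi\ii\theta\cdot C(z)}$. The indicator of $c=C(z)$ is $\int_Qe^{2\pi\ii\theta\cdot(C(z)-c)}\,d\theta$, so
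\begin{equation}\label{eq:inversion}
s(y,I)=\int_Q\E_z\Big[R_\theta(z)\prod_{j=1}^N\chi_\theta(z_j)\Big]d\theta,
\qquad R_\theta(z)=\sum_ce^{-2\pi\ii\theta\cdot c}P_{I,c}(z).
\end{equation}
We bound the modulus of the integrand in two ways. First, $|R_\theta(z)|\le\sum_cP_{I,c}(z)\le1$, so it is at most $p(y,I)$.

For the second bound, take independent uniform $u,u'\in[m]$. With probability at least $d_a$, one of them is in $G_a$ and the other is outside all the gaps. Since $|e^{2\pi\ii\theta_a}-1|\ge4|\theta_a|$, the variance of $\chi_\theta$ is
\[
\sigma^2=\tfrac12\E_{u,u'}|\chi_\theta(u)-\chi_\theta(u')|^2\ge8\sum_ad_a\theta_a^2.
\]
By Lemma~\ref{lem:corr} with $D=2t$, the integrand has modulus at most $\exp(16t^2/n-\frac n2\sum_ad_a\theta_a^2)$.

Take the geometric mean of the two bounds with weights $3/4$ and $1/4$. Then \eqref{eq:inversion} gives
\begin{align}
s(y,I)&\le e^{4t^2/n}\,p(y,I)^{3/4}\prod_{a=1}^k\int_{-1/2}^{1/2}e^{-nd_a\theta_a^2/8}\,d\theta_a\notag\\
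&\le e^{4t^2/n}\,p(y,I)^{3/4}\prod_{a=1}^k\phi(d_a)^{1/4},\label{eq:one}
\end{align}
where $\phi(0)=1$ and $\phi(d)=\min\{1,(8\pi/(nd))^2\}$ for $d>0$. Here we used $\int_{\mathbb R}e^{-b\theta^2}d\theta=\sqrt{\pi/b}$. Setting $\phi(d)=0$ for $d<0$, the bound \eqref{eq:one} also holds for inadmissible $I$, where $s(y,I)=0$.

\medskip\noindent\textbf{C. All choices of markers.}
Apply H\"older's inequality with exponents $4/3$ and $4$ to \eqref{eq:one}. As $\E_y\sum_Ip(y,I)=1$, we obtain
\begin{equation}\label{eq:holder}
\E_y\sum_Is(y,I)\le e^{4t^2/n}\Big(\sum_I\E_y\prod_{a=1}^k\phi(d_a)\Big)^{1/4}.
\end{equation}
The right side does not involve the predictor's choices. Since $\phi$ is nonincreasing on $[0,\infty)$, for any fixed $v\in[m]$ and uniform $u\in[m]$,
\[
\E_u\phi\Big(\frac{u-v}m\Big)\le\frac1m+\int_0^\infty\phi=\frac1m+\frac{16\pi}n\le\frac{52}n.
\]
For each fixed $I$, averaging over the independent values $y_{i_k},y_{i_{k-1}},\dots,y_{i_1}$ in this order gives $\E_y\prod_a\phi(d_a)\le(52/n)^k$. There are at most $M^{k+1}$ tuples, and $52M/n\le1/16$. So the sum on the right of \eqref{eq:holder} is at most $n\,16^{-k}$, which proves the lemma.
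\end{proof}

\end{document}
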